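\documentclass[pra,twocolumn,notitlepage,amsmath,amssymb]{revtex4-1}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\bi}{b^{\rm in}}
\newcommand{\bo}{b^{\rm out}}
\newcommand{\bbi}{\bar b^{\rm in}}
\newcommand{\bbo}{\bar b^{\rm out}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\ach}{{\rm arccosh}\,}

\begin{document}

\title{Optimal dressed states of distant atoms in coupled-cavities quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atoms in separate cavities joined by an optical fiber can exchange an excitation through dressed states with delocalized photons.
The exchange is limited by spontaneous emission, cavity loss, and fiber loss, and a state that avoids one of these is exposed to the others.
Here we determine the exact limit, for any fiber length and with all fiber modes retained.
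We prove that in a network of arbitrary geometry, every excitation-conserving protocol, with any time dependence of the lasers, cavity detunings, and fiber phases, is matched by a single stationary dressed state, which can be followed with slow laser pulses.
For two cavities we obtain the largest transfer efficiency in closed form.
For identical, resonant cavities the optimal state interpolates between the fiber-dark and cavity-dark modes, and it improves on the known efficiencies of adiabatic passage and, unless the mirrors are matched, of wave-packet shaping.
For unmatched mirrors we also find the sharp leading penalty for completing the transfer in a finite time.
\end{abstract}

\maketitle

A fiber that connects two cavity quantum electrodynamics (QED) systems can carry an excitation between their atoms in more than one way.
The photon can be sent once, as a shaped wave packet \cite{Cirac}, or the atoms can be coupled to a normal mode of the whole structure, chosen to avoid either the cavities \cite{Pellizzari} or the fiber \cite{Serafini}.
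Kato {\it et al.} observed the dressed states of two atomic ensembles with such a fiber-dark mode across a meter-long link \cite{Kato}, and the cavity-dark mode was observed soon afterwards \cite{White}.
The reduced model of Ref.~\cite{Kato} contains neither the length nor the loss of the fiber.
In a multimode description, however, some light always enters the fiber \cite{vanEnk,Dombi,Nemet}.
From numerical and few-mode analyses, van Enk {\it et al.} \cite{vanEnk} and Vogell {\it et al.} \cite{Vogell} concluded that adiabatic passage can reduce cavity loss but not fiber loss, and the latter gave an approximate formula for its efficiency.
For two atoms in one cavity, the loss \cite{GotoIchimura} and speed \cite{Suenaga} of adiabatic transfer have been optimized within the adiabatic approximation.
Recent work has produced fast pulses for multimode links \cite{He,Jiang,Chen}, together with exact protocols and causal limits for lossless links \cite{Deng}.
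To our knowledge, the best efficiency over all controls, with all three losses present, has not been determined.

Here, we solve this problem for controls that conserve the excitation number.
We reduce the time-dependent problem for any fiber network to a stationary one, solve the latter for two cavities, and derive the leading cost of a finite duration for identical cavities.
No adiabatic elimination, weak-excitation approximation, or truncation of the fiber modes enters the bounds.
Two of our tools have precedents.
Time-integrated second moments were used to find reachable sets of finite-dimensional dissipative systems by Stefanatos and Khaneja \cite{Stefanatos}, following exact results on spin transfer under relaxation \cite{Khaneja}.
At fixed tuning, our stationary two-cavity problem is that of the maximum available gain of a microwave two-port \cite{Rollett}.

We consider a network in which node $j$ has a cavity mode $a_j$ and any finite number of atoms, labeled by $\nu$, with a ground state $\ket{\rm g}$, an excited state $\ket{\rm e}$, and a stable storage state $\ket{\rm s}$.
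The node Hamiltonian ($\hbar=1$) is
\begin{align}
H_j={}&\Delta_j(t)a_j^\dag a_j+H_j^{\rm at}(t)\nonumber\\
&+\sum_\nu\left[g_{j\nu}(t)a_j^\dag\sigma_{j\nu}+{\rm H.c.}\right],
\label{H}
\end{align}
where $\sigma_{j\nu}=\ket{\rm g}\bra{\rm e}_{j\nu}$ and $\sum_\nu|g_{j\nu}(t)|^2\le g_j^2$.
The atomic term $H_j^{\rm at}$ is arbitrary, except that it conserves the number of atoms of the node in $\ket{\rm e}$ or $\ket{\rm s}$.
We denote the mean of this number by $n_j$.
Each atom decays independently from $\ket{\rm e}$ to $\ket{\rm g}$ at the rate $2\gamma_j>0$.
The cavity field decays at the rate $k_{jm}>0$ into the fiber leading to node $m$, and at the rate $\kappa_j>0$ into all other channels.
Each fiber has a delay $\tau_{jm}>0$ and a power transmission $0<P_{jm}<1$, equal in the two directions.
With $\sigma_j=\sum_\nu g_{j\nu}\sigma_{j\nu}/g_j$, the input-output relations \cite{Gardiner} are
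\begin{align}
\dot a_j={}&-\Big(\kappa_j+\sum_m k_{jm}+i\Delta_j\Big)a_j-ig_j\sigma_j\nonumber\\
&-\sum_m\sqrt{2k_{jm}}\,\bi_{jm},\label{cav}\\
\bo_{jm}={}&\bi_{jm}+\sqrt{2k_{jm}}\,a_j,\label{io}\\
\bi_{mj}(t)={}&\sqrt{P_{jm}}\,e^{i\phi_{jm}(t)}\,\bo_{jm}(t-\tau_{jm}).\label{fib}
\end{align}
All fields start in the vacuum, and we omit the noise operators, which annihilate the initial state.
For two nodes, keeping one fiber mode gives the model of Ref.~\cite{Kato}, with cavity-fiber couplings $v_j=\sqrt{k_j/\tau}$.
A protocol is any bounded, piecewise continuous choice of $H_j^{\rm at}$, $g_{j\nu}$, $\Delta_j$, and $\phi_{jm}$ during a time $T$.
Wave-packet shaping, adiabatic passage and its shortcuts, and undriven vacuum Rabi exchange are all of this form.

By a stationary dressed state we mean a set of complex numbers $(\bar\sigma_j,\bar a_j,\bbi_{jm},\bbo_{jm})$ that solves Eqs.~(\ref{cav})--(\ref{fib}) with $\dot a_j=0$, for some constant detunings and phases.
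It is a superposition of atomic excitations and delocalized photons that carries a steady flow.
To sustain it, the storage level of node $j$ must supply
\begin{align}
W_j={}&2\gamma_j|\bar\sigma_j|^2+2\kappa_j|\bar a_j|^2\nonumber\\
&+\sum_m\left(|\bbo_{jm}|^2-|\bbi_{jm}|^2\right),
\label{W}
\end{align}
which is negative at a receiving node.

Firstly, these states determine all that a protocol can do to the populations, in the following sense (see Appendix).

(i) For every protocol and every initial state of the atoms, there is a stationary dressed state such that
\begin{equation}
n_j(T)\le n_j(0)-W_j\quad\text{for all }j.
\label{reach}
\end{equation}

(ii) Let at most one excitation be stored in the network, with amplitude $s_j(0)$ in the collective storage state of node $j$.
If a stationary dressed state has $W_j\le|s_j(0)|^2$ for all $j$, then laser pulses alone, at the constant tuning of that state, give $|s_j(T)|^2\to|s_j(0)|^2-W_j$ as $T\to\infty$, with any desired phases.

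Thus neither modulating the cavities and fibers nor using many excitations can raise the optimal efficiency.
In a network without loops, the phases can be taken to be reciprocal, $\phi_{jm}=\phi_{mj}$.
With loops, (ii) may need one nonreciprocal phase per independent loop.
Up to closure, the vectors $(W_j)$ form a convex cone, and optimizing over it is a second-order cone program whose size is linear in the number of nodes and fibers.

Secondly, we carry out this optimization for two nodes.
We write $P=e^{-\ell}$ and $\Gamma_j=g_j^2/\gamma_j$, and define
\begin{align}
p_j&=\frac{k_j^2+\kappa_j(\kappa_j+\Gamma_j)}{\Gamma_jk_j},\qquad c_j=1+\frac{2\kappa_j}{\Gamma_j},\nonumber\\
q_j&=\frac{k_j^2-\kappa_j(\kappa_j+\Gamma_j)}{\Gamma_jk_j},
\label{cpq}
\end{align}
together with $\tilde c_j=c_j\cosh\ell+p_j\sinh\ell$ and $\tilde p_j=p_j\cosh\ell+c_j\sinh\ell$.
Every protocol obeys
\begin{equation}
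\eta_*n_1(T)+n_2(T)\le\eta_*n_1(0)+n_2(0),
\label{bound}
\end{equation}
and $\eta_*=e^{-\Lambda}$ is the supremum of the transfer efficiency, in either direction.
If $|q_1|\tilde p_2\ge p_1|q_2|$ and $|q_2|\tilde p_1\ge p_2|q_1|$, both cavities should be resonant, and
\begin{equation}
\cosh\Lambda=c_1\tilde c_2+p_1\tilde p_2-|q_1q_2|.
\label{res}
\end{equation}
If the first inequality fails, cavity 1 should be detuned, and
\begin{equation}
\Lambda=\ach c_1+\ach\tilde c_2.
\label{det}
\end{equation}
If the second fails, the same holds with the indices exchanged.
The length of the fiber enters only through its loss.
In the optimal limit, a qubit stored in $\ket{\rm g}$ and $\ket{\rm s}$ suffers only amplitude damping, with survival probability $\eta_*$.

For identical nodes, Eq.~(\ref{res}) always applies and becomes
\begin{equation}
\cosh\frac{\Lambda}{2}=c\cosh\frac{\ell}{2}+p\sinh\frac{\ell}{2}.
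\label{sym}
\end{equation}
With $\Delta_j=\phi_{jm}=0$, the optimal state has $\bbo_2=-R\,\bbo_1$, where
\begin{equation}
R=\frac{q}{(c+p)e^{\ell/2}-e^{-\Lambda/2}}.
\label{R}
\end{equation}
Its cavity fields are $(\bar a_1,\bar a_2)\propto(1+\sqrt PR,\,-\sqrt P-R)$.
For a low-loss fiber and large $k$ we have $R\to\sqrt P$, and the fields are equal and opposite, as in the fiber-dark mode.
For small $k$ we have $R\to-\sqrt P$, and the cavities are nearly empty, as in the cavity-dark mode.
For matched mirrors, $q=0$, the fiber carries a pure running wave.
The three familiar schemes are therefore special points of one optimal family.
When $\ell$ and $\Lambda$ are small, Eq.~(\ref{sym}) reduces to
\begin{equation}
\Lambda^2\simeq\left(\ell+\frac{4\kappa}{k}\right)\left(\ell+\frac{4k}{\Gamma}\right).
\label{small}
\end{equation}
Note that increasing $k$, which separates the fiber-dark mode from the other normal modes, eventually makes the fiber loss more harmful, whatever the pulses.

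The result can be compared directly with earlier ones (see Appendix).
Wave-packet shaping has the efficiency $\eta_{\rm ws}=P/[(c_1+p_1)(c_2+p_2)]$, the product of the emission, transmission, and absorption efficiencies \cite{Gorshkov,Vogell}.
For identical nodes, $\eta_*>\eta_{\rm ws}$ unless $q=0$.
Without spontaneous emission, Ref.~\cite{Vogell} found $\Lambda^2=\ell^2+(\pi^2/2)\ell\kappa/k$ for adiabatic passage, whereas the optimum obeys
\begin{equation}
\Lambda^2\le\ell^2+4\ell\kappa/k.
\label{AP}
\end{equation}
For the first cavity tabulated there ($\kappa/k=6.6$, with $0.1$~dB of fiber loss), the three efficiencies are $0.017$, $0.42$, and $0.46$.
For arbitrary nodes,
\begin{equation}
\eta_*\le P\prod_{j=1,2}\frac{\sqrt{1+\Gamma_j/\kappa_j}-1}{\sqrt{1+\Gamma_j/\kappa_j}+1},
\label{match}
\end{equation}
with equality only for $q_1=q_2=0$.
Each factor in the product is the single-photon generation limit of Ref.~\cite{Goto2019}.
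Equation~(\ref{match}) proves, for all protocols, the conclusion of Refs.~\cite{vanEnk,Vogell} that the fiber transmission cannot be exceeded.
It also shows that no dark-state scheme can outperform a single pass between matched cavities.
For the parameters of Ref.~\cite{Kato}, undriven exchange through the fiber-dark mode reaches about $0.18$ in the reduced model, while $\eta_{\rm ws}=0.37$ and $\eta_*=0.40$.

Lastly, we consider the cost of speed.
For identical nodes with $q\ne0$, let $\eta(T)$ be the supremum of $n_2(T)$ over all protocols of duration $T$, given $n_1(0)=1$ and $n_2(0)=0$.
As $T\to\infty$,
\begin{equation}
\eta(T)=\eta_*\left[1-\frac{\pi^2t_*^2}{T^2}+o(T^{-2})\right],
\label{finite}
\end{equation}
where
\begin{equation}
t_*^2=\frac{2(q\tau+2/\Gamma)^2}{\sinh\Lambda}+\frac{2\sinh(\ell/2)}{\Gamma k\sinh(\Lambda/2)}.
\label{tstar}
\end{equation}
The coefficient is approached by populating the optimal dressed state with a smoothed half-sine envelope, with a fixed time offset between the two cavities (see Appendix).
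The propagation delay enters only through $q\tau$, so that its leading cost is small for nearly matched mirrors.

In summary, we have found the exact limit on the transfer of excitation between distant atoms in coupled-cavities QED, the dressed states that reach it, and the rate at which it can be approached.
These are theoretical results for single-mode cavities, dispersionless fibers with the loss law of Eq.~(\ref{fib}), and lossless storage states.
If spontaneous emission can also populate $\ket{\rm s}$, they apply to the single-excitation amplitude without emission, with $2\gamma_j$ the total decay rate.
They do not constrain heralding, error correction, or drives that create excitations during the transfer.
It would be interesting to find the corresponding limit for a simultaneous two-way exchange, and to extend Eq.~(\ref{finite}) to short durations.

\clearpage
\onecolumngrid
\appendix

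\section{Theory}

\subsection{Balance equations}

We regard each Heisenberg operator $X(t)$ as the vector $X(t)\ket{\Psi}$, where $\ket{\Psi}$ is the initial state, purified if necessary and including the vacuum of all reservoirs.
Equations~(\ref{cav})--(\ref{fib}) are identities between these vectors.
We write $|X|^2$ for $\langle X^\dag X\rangle$ and $X^*Y$ for $\langle X^\dag Y\rangle$, and drop the node index where possible.
The Cauchy--Schwarz inequality gives $|\sigma_j|^2\le\sum_\nu|\sigma_{j\nu}|^2$.
With the atom-to-cavity current $I=2g\,\im(a^*\sigma)$, we then have
\begin{align}
\dot n&\le-2\gamma|\sigma|^2-I,\label{nbal}\\
\frac{d}{dt}|a|^2&=I-2\kappa|a|^2-\sum_m\left(|\bo_m|^2-|\bi_m|^2\right),\label{abal}\\
|\bi_{mj}(t)|^2&=P_{jm}|\bo_{jm}(t-\tau_{jm})|^2.\label{fbal}
\end{align}
The controls $H^{\rm at}$, $\Delta$, and $\phi$ do not appear.
Adding the first two relations gives
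\begin{equation}
\frac{d}{dt}\left(n+|a|^2\right)\le-{\cal W}(t),
\label{nodebal}
\end{equation}
where ${\cal W}$ is the expression (\ref{W}) evaluated with the instantaneous fields.
It follows that the total excitation of the atoms, cavities, and fibers decreases at least at the rate
\begin{equation}
\sum_j\Big[2\gamma_j|\sigma_j|^2+2\kappa_j|a_j|^2+\sum_m(1-P_{jm})|\bo_{jm}|^2\Big],
\label{total}
\end{equation}
if the loss of each fiber is counted at its entrance.

\subsection{Reduction to a stationary dressed state}

To prove (i), we continue the protocol beyond $T$ with $g_{j\nu}=0$, so that $\sigma_j=0$ for $t>T$.
By Eq.~(\ref{total}), all fields have finite norms for the inner product $(X,Y)=\int_0^\infty X^*Y\,dt$.
Both $|a|^2$ and its derivative are integrable, so $|a|^2\to0$ at long times.
Integrating Eq.~(\ref{nbal}) up to $T$, and Eqs.~(\ref{abal}) and (\ref{fbal}) up to infinity, we find
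\begin{align}
n(0)-n(T)&\ge2\gamma\|\sigma\|^2+2g\,\im(a,\sigma),\label{I1}\\
2g\,\im(a,\sigma)&=2\kappa\|a\|^2+\sum_m\left(\|\bo_m\|^2-\|\bi_m\|^2\right),\label{I2}\\
\|\bi_{mj}\|^2&=P_{jm}\|\bo_{jm}\|^2.\label{I3}
\end{align}
We now construct, at each node, complex numbers whose moduli equal these norms and which solve Eqs.~(\ref{cav}) and (\ref{io}) with $\dot a=0$.

Suppose that $\|a\|>0$, and set $\bar a=\|a\|$.
By the Cauchy--Schwarz inequality, we can choose $\bar\sigma$ and $\bbi_m$ with
\begin{equation}
|\bar\sigma|=\|\sigma\|,\quad \bar a\,\im\bar\sigma=\im(a,\sigma),\qquad
|\bbi_m|=\|\bi_m\|,\quad \bar a\,\re\bbi_m=\re(a,\bi_m).
\label{choose}
\end{equation}
Then $\bbo_m=\bbi_m+\sqrt{2k_m}\,\bar a$ has modulus $\|\bo_m\|$, and Eq.~(\ref{I2}) states that
\begin{equation}
\re\Big[\Big(\kappa+\sum_mk_m\Big)\bar a+ig\bar\sigma+\sum_m\sqrt{2k_m}\,\bbi_m\Big]=0.
\end{equation}
The bracket thus equals $-i\Delta\bar a$ for a real constant $\Delta$, which is the stationary form of Eq.~(\ref{cav}).

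If $\|a\|=0$, Eq.~(\ref{cav}) gives $ig\sigma+\sum_m\sqrt{2k_m}\,\bi_m=0$.
The norm of each term is then at most the sum of the other norms, so there is a closed planar polygon, possibly degenerate, with these side lengths.
Its sides define $ig\bar\sigma$ and $\sqrt{2k_m}\,\bbi_m$, and we set $\bar a=0$ and $\bbo_m=\bbi_m$.

By Eq.~(\ref{I3}), there are constant phases $\phi_{jm}$ for which the numbers so constructed also obey Eq.~(\ref{fib}).
They form a stationary dressed state, and Eqs.~(\ref{I1}) and (\ref{I2}) give Eq.~(\ref{reach}).

Multiplying all amplitudes of node $j$ by $e^{i\vartheta_j}$ leaves $W_j$ unchanged and replaces $\phi_{jm}$ by $\phi_{jm}+\vartheta_m-\vartheta_j$.
The phases can therefore be made reciprocal along any spanning tree.

The construction uses only the real variables $\|a\|^2$, $\|\sigma\|^2$, $\|\bi_m\|^2$, $\im(a,\sigma)$, and $\re(a,\bi_m)$.
Equations~(\ref{W}), (\ref{I2}), and (\ref{I3}) are linear in them, and the Cauchy--Schwarz conditions are second-order cone constraints.
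Every feasible point with all $\|a_j\|>0$ gives a stationary state.
Such points exist, since the $\bar a_j$ can be prescribed freely and Eqs.~(\ref{cav})--(\ref{fib}) solved for the rest.
By convexity they are dense in the feasible set, which justifies the cone program of the main text.

\subsection{Pulses that follow a stationary dressed state}
\label{pulses}

To prove (ii), we fix the couplings with $\sum_\nu|g_{j\nu}|^2=g_j^2$ and drive all atoms of a node equally, with
$H^{\rm at}=\sum_\nu[\delta\ket{\rm s}\bra{\rm s}+(\Omega\ket{\rm e}\bra{\rm s}+{\rm H.c.})]_\nu$.
The two-photon detuning $\delta(t)$ is equivalent to a chirp of the laser.
The single-excitation amplitudes obey Eqs.~(\ref{cav})--(\ref{fib}) and
\begin{equation}
\dot\sigma=-\gamma\sigma-iga-i\Omega s,\qquad \dot s=-i\delta s-i\Omega^*\sigma.
\label{atom}
\end{equation}
Here $n=|s|^2+|\sigma|^2$, and Eqs.~(\ref{nbal}) and (\ref{nodebal}) are equalities.
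We prescribe the fields and solve for the pulses, as is done for single-photon shaping \cite{Vasilev} and for lossless links \cite{Deng}.

Let $F(x)$ be a smooth function that is positive on $(0,1)$, vanishes elsewhere, and has $\int F^2dx=1$.
With $x=t/T$ and fixed offsets $t_j\ge0$, we set
\begin{equation}
a_j(t)=\bar a_jf(t-t_j),\qquad f(t)=F(x)/\sqrt T.
\label{ansatz}
\end{equation}
Equations~(\ref{io}) and (\ref{fib}) give the fiber fields as series of echoes, which converge geometrically because $P_{jm}<1$.
Equation~(\ref{cav}) then gives $\sigma_j$.
Each amplitude $X\in\{\sigma,a,\bi,\bo\}$ is thus a sum of delayed copies of $f$ and $\dot f$, in which the coefficients of $f$ add up to $\bar X$.
Taylor's theorem gives
\begin{equation}
|X(t)-\bar Xf(t)|\le CT^{-3/2}\left(|F'(x)|+1/T\right).
\label{taylor}
\end{equation}
Here and below, $C$ denotes constants independent of $t$ and $T$.
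Since all derivatives of $F$ vanish at $x=1$, the excitation left in the excited states, cavities, and fibers at $t=T$ is smaller than any power of $1/T$.

We define $u=\dot\sigma+\gamma\sigma+iga$ and let $s^2$ solve $d(s^2)/dt=-2\,\re(u^*\sigma)$.
As long as $s^2>0$, the real amplitude $s$ and the bounded controls
\begin{equation}
\Omega=\frac{iu}{s},\qquad \delta=-\frac{\im(u^*\sigma)}{s^2}
\label{controls}
\end{equation}
solve Eq.~(\ref{atom}) exactly.
By Eqs.~(\ref{nodebal}) and (\ref{taylor}),
\begin{equation}
s_j(t)^2=s_j(0)^2-W_j\int_0^xF^2dx'+O(1/T),
\end{equation}
uniformly in $t$.
Under the hypothesis of (ii), the first two terms have a nonnegative sum.
We therefore design the pulses for initial populations increased by a seed $\epsilon=C/T$, large enough to keep every $s_j^2$ positive.
The evolution is linear and does not increase the norm, so applying the same pulses without the seed changes the final amplitudes by $O(\sqrt\epsilon)$.
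The initial and final phases are set by $\delta_j$ while $\Omega_j=0$.
This proves (ii).

\subsection{Two cavities}

At a node with one fiber, the stationary equations give
\begin{equation}
\bar a=\frac{\bbo-\bbi}{\sqrt{2k}},\qquad
-ig\bar\sigma=\frac{(k+\kappa+i\Delta)\bbo+(k-\kappa-i\Delta)\bbi}{\sqrt{2k}}.
\end{equation}
Substituting into Eq.~(\ref{W}), we obtain
\begin{equation}
W=(p+c)|\bbo|^2+(p-c)|\bbi|^2+2\,\re\big[q\,(\bbo)^*\bbi\big],
\label{Wform}
\end{equation}
where $p$ and $q$ now include the detuning,
\begin{equation}
p=\frac{k^2+\Delta^2+\kappa(\kappa+\Gamma)}{\Gamma k},\qquad
q=\frac{(k-i\Delta)^2-\kappa(\kappa+\Gamma)}{\Gamma k},\qquad p^2-|q|^2=c^2-1.
\end{equation}
By Eq.~(\ref{fib}), $\lambda W_1+W_2$ is a Hermitian form in the two free amplitudes $(\bbo_1,\bbo_2)$.
Its matrix $M(\lambda)$ has the elements
\begin{equation}
M_{11}=\lambda(p_1+c_1)+P(p_2-c_2),\quad M_{22}=\lambda P(p_1-c_1)+p_2+c_2,\quad
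M_{12}=\sqrt P\left(\lambda q_1e^{i\phi_{21}}+q_2^*e^{-i\phi_{12}}\right).
\end{equation}
The trace is positive for $\lambda>0$, and
\begin{equation}
\det M(\lambda)=-P\left(\lambda^2-2K\lambda+1\right),\qquad
K=c_1\tilde c_2+p_1\tilde p_2-\re\big[q_1q_2e^{i(\phi_{12}+\phi_{21})}\big]>1.
\end{equation}
The quantity $K$ is the analog of Rollett's factor \cite{Rollett}, and it is symmetric in the two nodes.

Let $\cosh\Lambda$ be the minimum of $K$ over the detunings and phases, and let $\eta_*=e^{-\Lambda}$.
Then $M(\eta_*)\ge0$ at every tuning, and Eq.~(\ref{bound}) follows from (i).
At the minimizing tuning, $M(\eta_*)$ has a unit null vector.
By Jacobi's formula, the value of $W_1$ on this vector is
\begin{equation}
W_1=\frac{1}{{\rm tr}\,M}\,\frac{d\det M}{d\lambda}\bigg|_{\lambda=\eta_*}=\frac{2P\sinh\Lambda}{{\rm tr}\,M}>0.
\end{equation}
After rescaling, we have a stationary state with $W_1=1$ and $W_2=-\eta_*$.
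By (ii), the efficiency $\eta_*$ is approached.

It remains to minimize $K$.
The best phase turns its last term into $-|q_1q_2|$.
We put $S_j=\sqrt{c_j^2-1}$, $p_j=S_j\cosh\theta_j$, and $|q_j|=S_j\sinh\theta_j$.
As $|\Delta_j|$ grows, $\theta_j$ increases from its resonant value to infinity.
In these variables,
\begin{align}
K={}&c_1c_2\cosh\ell+\left(c_1S_2\cosh\theta_2+c_2S_1\cosh\theta_1\right)\sinh\ell\nonumber\\
&+S_1S_2\left[\sinh^2\frac{\ell}{2}\cosh(\theta_1+\theta_2)+\cosh^2\frac{\ell}{2}\cosh(\theta_1-\theta_2)\right],
\label{Kconvex}
\end{align}
which is strictly convex, with
\begin{equation}
\frac{\partial K}{\partial\theta_1}=|q_1|\tilde p_2-p_1|q_2|,\qquad
\frac{\partial K}{\partial\theta_2}=|q_2|\tilde p_1-p_2|q_1|.
\end{equation}
If both derivatives are nonnegative at resonance, the minimum lies there, which gives Eq.~(\ref{res}).
If the first is negative, we keep $\Delta_2=0$ and increase $\theta_1$ until $\tanh\theta_1=|q_2|/\tilde p_2$.
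At that point the first derivative vanishes, and the second equals $|q_2|(\tilde p_1\tilde p_2-p_1p_2)/\tilde p_2\ge0$, so this is the minimum.
Using $\tilde p_2^2-|q_2|^2=\tilde c_2^2-1$, we find $K=c_1\tilde c_2+S_1\sqrt{\tilde c_2^2-1}$, which is Eq.~(\ref{det}).

Without the constraints on $\theta_j$, the even function (\ref{Kconvex}) has its only minimum at $\theta_1=\theta_2=0$.
There $\Lambda=\ell+\ach c_1+\ach c_2$, which proves Eq.~(\ref{match}).
From now on, $p$ and $q$ again denote the resonant values (\ref{cpq}).

\subsection{Identical nodes and comparison with known protocols}

For identical nodes, $\tilde p\ge p$, so Eq.~(\ref{res}) applies.
Substituting $q^2=p^2-c^2+1$ gives Eq.~(\ref{sym}), which can be factored as
\begin{equation}
\sinh^2\frac{\Lambda}{4}=\left[\sinh\frac{\ell}{4}+\frac{\kappa}{k}\cosh\frac{\ell}{4}\right]
\left[\left(1+\frac{\kappa}{\Gamma}\right)\sinh\frac{\ell}{4}+\frac{k}{\Gamma}\cosh\frac{\ell}{4}\right].
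\label{factor}
\end{equation}
Equation~(\ref{small}) is its lowest order.
For $\ell\to0$ it gives $\Lambda=4\,{\rm arcsinh}\sqrt{\kappa/\Gamma}$.
At large cooperativity $C_d=\Gamma/4\kappa$ of the fiber-dark mode, this reproduces the single-cavity result $\exp(-2/\sqrt{C_d})$ of Ref.~\cite{GotoIchimura}.

Let $U=(c+p)e^{\ell/2}=\eta_{\rm ws}^{-1/2}$, where $c+p=(k+\kappa)(k+\kappa+\Gamma)/\Gamma k$.
For $\Delta_j=\phi_{jm}=0$, Eq.~(\ref{sym}) gives
\begin{equation}
M(\eta_*)=\sqrt P\,(1+\eta_*)\begin{pmatrix}U-e^{\Lambda/2}&q\\ q&U-e^{-\Lambda/2}\end{pmatrix}.
\end{equation}
The null vector yields Eq.~(\ref{R}).
The vanishing determinant yields $U-e^{\Lambda/2}=q^2/(U-e^{-\Lambda/2})$, so that $\eta_*>\eta_{\rm ws}$ for $q\ne0$.

For $\Gamma\to\infty$, Eq.~(\ref{sym}) reads $\cosh(\Lambda/2)=\cosh(\ell/2)+(\kappa/k)\sinh(\ell/2)$.
The right-hand side is the tangent to the convex function $\cosh\sqrt y$ at $y=\ell^2/4$, evaluated at $y=\ell^2/4+\ell\kappa/k$.
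This proves Eq.~(\ref{AP}).

The parameters of Ref.~\cite{Kato} are $P=0.98$ and, in units of $2\pi\times$MHz, $(g_1,g_2)=(7.2,7.3)$, $(\kappa_1,\kappa_2)=(1.52,0.597)$, $(k_1,k_2)=(3.48,1.97)$, and $\gamma=2.6$.
They give $(c_1,p_1,q_1)=(1.152,0.645,-0.296)$ and $(c_2,p_2,q_2)=(1.058,0.408,-0.216)$.
Equation~(\ref{det}) applies, with $\tilde c_2=1.067$, and gives $\eta_*=0.403$.
In the reduced model of that work, the undriven transfer amplitude is
\begin{equation}
\frac{g_{d1}g_{d2}}{g_d^2}\left|e^{-\gamma t}-e^{-(\gamma+\kappa_d)t/2}\left(\cos\omega t-\frac{\gamma-\kappa_d}{2\omega}\sin\omega t\right)\right|,
\end{equation}
where $g_d^2=g_{d1}^2+g_{d2}^2$ and $\omega^2=g_d^2-(\gamma-\kappa_d)^2/4$.
For $(g_{d1},g_{d2},\kappa_d)=(4.3,5.8,0.93)$ it peaks near $0.42$, which gives the probability quoted in the main text.
These numbers are estimates for that apparatus, since we neglect the laser linewidth and its mirror transmittances, up to $0.39$, are not small.

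\subsection{Finite duration}

\subsubsection{Weighted excitation number}

We take identical nodes with $q\ne0$ and define
\begin{equation}
w_{1,2}=e^{\mp\Lambda/2},\quad A=2\sinh\frac{\ell}{2},\quad B_j=\frac{4kw_j}{\Gamma},\quad
z_j=\frac{\cosh(\ell/2)-cw_j}{A+B_j},\quad \mu_j=cw_j+B_jz_j=\cosh\frac{\ell}{2}-Az_j.
\end{equation}
The weight $\mu_j$ is a convex combination of $cw_j$ and $\cosh(\ell/2)$, and is positive.
For the quantity
\begin{equation}
V(t)=\sum_{j}\left[w_jn_j+\mu_j|a_j|^2+e^{-\ell/2}\int_{t-\tau}^t|\bo_j|^2dt'\right],
\end{equation}
Eqs.~(\ref{nbal})--(\ref{fbal}) give $-\dot V\ge D_1+D_2$, with equality for the solutions of Sec.~\ref{pulses}.
Here
\begin{equation}
D=2\gamma w|\sigma|^2+(w-\mu)I+2\kappa\mu|a|^2+A\left(\tfrac12-z\right)|\bo|^2+A\left(\tfrac12+z\right)|\bi|^2.
\end{equation}
We complete the squares with
\begin{equation}
h=\frac{ig\sigma+(\kappa+2kz)a}{\sqrt{2k}},\qquad r=\left(\tfrac12-z\right)\bo+\left(\tfrac12+z\right)\bi,
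\end{equation}
and use $B/4+w^2(c^2-1)/B=wp$ to find
\begin{equation}
D=B|h|^2+A|r|^2+\frac{2k}{A+B}\left[w\left(2c\cosh\frac{\ell}{2}+Ap\right)-w^2-1\right]|a|^2.
\end{equation}
The last bracket vanishes by Eq.~(\ref{sym}).
Together with Eqs.~(\ref{cav}) and (\ref{io}), this gives
\begin{equation}
D=B|h|^2+A|r|^2,\qquad \dot a+i\Delta a=-\sqrt{2k}\,(h+r).
\label{squares}
\end{equation}

From here on, bars denote the optimal stationary state, chosen real and normalized to $W_1=1$.
In it $D_1+D_2=w_1W_1+w_2W_2=0$, so $\bar h_j=\bar r_j=0$.
With $\beta=\sqrt{2k}\,\bar a$, we have $\bbo=(\frac12+z)\beta$ and $\bbi=-(\frac12-z)\beta$.
Any resonant stationary solution at one node has $h=-r$, and hence $(A+B)|r|^2=wW-e^{-\ell/2}|\bo|^2+e^{\ell/2}|\bi|^2$.
Comparing coefficients with Eq.~(\ref{Wform}), we obtain
\begin{equation}
(A+B)\left(\tfrac12\mp z\right)^2=w(p\pm c)\mp e^{\mp\ell/2},\qquad (A+B)\left(\tfrac14-z^2\right)=wq.
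\end{equation}
In terms of $\chi_j=w_j\beta_j^2/(A+B_j)$, these relations give $\bbo_j\bbi_j=-q\chi_j$ and $W_j=\chi_j(w_j^{-2}-1)$.
Since $\bbo_1\bbi_1=\bbo_2\bbi_2$ and $q\ne0$, we find
\begin{equation}
\chi_1=\chi_2=\chi=\frac{w_1}{2\sinh(\Lambda/2)},\qquad \frac{1}{\bbo_j}-\frac{1}{\bbi_j}=\frac{\beta_j}{q\chi}.
\label{chi}
\end{equation}
In particular, $\beta_j$, $\bbo_j$, and $\bbi_j$ are all nonzero.
For any protocol we can then write, with $\alpha_j=a_j/\bar a_j$,
\begin{equation}
\bo_j=\bbo_j\alpha_j+r_j,\qquad \bi_j=\bbi_j\alpha_j+r_j.
\label{split}
\end{equation}

We will need the minimum over real $\rho_1,\rho_2$ of
\begin{equation}
Q(\rho_1,\rho_2;v)=\sum_j\left[B_j\Big(\rho_j+\frac{\beta_jv}{2k}\Big)^2+A\rho_j^2\right]
\quad\text{subject to}\quad\sum_j\beta_j\rho_j=2\tau q\chi v.
\label{Q}
\end{equation}
In terms of $\rho_j'=\rho_j+B_j\beta_jv/[2k(A+B_j)]$, we have $Q=\sum_j(A+B_j)\rho_j'^2+2A\chi v^2/\Gamma k$, and the constraint is $\sum_j\beta_j\rho_j'=2\chi(q\tau+2/\Gamma)v$.
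Since $\sum_j\beta_j^2/(A+B_j)=2\chi\cosh(\Lambda/2)$, the Cauchy--Schwarz inequality gives
\begin{equation}
\min Q=2\chi\left[\frac{(q\tau+2/\Gamma)^2}{\cosh(\Lambda/2)}+\frac{A}{\Gamma k}\right]v^2=w_1t_*^2v^2.
\label{minQ}
\end{equation}

\subsubsection{Upper bound on the efficiency}

Consider a sequence of protocols with $T\to\infty$, $n_1(0)=1$, and $n_2(0)=0$.
It suffices to treat the case in which $T^2[\eta_*-n_2(T)]$ stays bounded.
Integrating the inequality for $V$ gives
\begin{equation}
\frac{\eta_*-n_2(T)}{w_1}\ge\int_0^T(D_1+D_2)\,dt+\sum_j\mu_j|a_j(T)|^2.
\label{deficit}
\end{equation}
Thus $\int|h_j|^2dt$, $\int|r_j|^2dt$, and $|a_j(T)|^2$ are all $O(T^{-2})$.

Let $f_j=|\alpha_j|$ and $\rho_j=\re(\alpha_j^*r_j)/f_j$, with $\rho_j=0$ where $f_j=0$.
The function $f_j$ is absolutely continuous.
Projecting the second of Eqs.~(\ref{squares}) onto $\alpha_j$ removes the detuning and gives $\re(\alpha_j^*h_j)/f_j=-\rho_j-\beta_j\dot f_j/2k$ where $f_j>0$.
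Hence $D_1+D_2\ge\sum_j[B_j(\rho_j+\beta_j\dot f_j/2k)^2+A\rho_j^2]$ almost everywhere.

As functions of $x=t/T$, the rescaled quantities $F_j=T^{1/2}f_j$ are therefore bounded in $H^1(0,1)$, and $G_j=T^{3/2}\rho_j$ are bounded in $L^2(0,1)$.
Along a subsequence, $F_j$ converges uniformly, while $F_j'$ and $G_j$ converge weakly.
The limits of $F_j$ vanish at $x=0$ and at $x=1$.
By Eq.~(\ref{split}), the normalized intensities $J_j^{\rm out}=T|\bo_j/\bbo_j|^2$ and $J_j^{\rm in}=T|\bi_j/\bbi_j|^2$ are
\begin{equation}
J_j^{\rm out}=F_j^2+\frac{2F_jG_j}{T\bbo_j}+O(T^{-2}),\qquad
J_j^{\rm in}=F_j^2+\frac{2F_jG_j}{T\bbi_j}+O(T^{-2}),
\end{equation}
with remainders measured in $L^1$.
Equation~(\ref{fbal}) says that $J_{3-j}^{\rm in}(x)=J_j^{\rm out}(x-\tau/T)$.
It follows that $F_1$ and $F_2$ have a common limit $F_\infty$.
It also follows that $T\sum_j(J_j^{\rm out}-J_j^{\rm in})$ converges to $2\tau(F_\infty^2)'$ as a distribution.
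Using Eq.~(\ref{chi}), we conclude that the weak limits of $G_j$ obey
\begin{equation}
\sum_j\beta_jG_j=2\tau q\chi F_\infty'
\end{equation}
almost everywhere on the set $F_\infty>0$.
On the set $F_\infty=0$, the derivative $F_\infty'$ vanishes almost everywhere.
Weak lower semicontinuity of the convex integral, with Eqs.~(\ref{minQ}) and (\ref{deficit}), now gives
\begin{equation}
\liminf T^2\left[\eta_*-n_2(T)\right]\ge\eta_*t_*^2\int_0^1F_\infty'^2dx\ge\pi^2\eta_*t_*^2\int_0^1F_\infty^2dx,
\end{equation}
where the last step is Wirtinger's inequality.

Finally, Eq.~(\ref{nodebal}) gives $n_2(T)\le-\int_0^T{\cal W}_2\,dt$.
Each field in ${\cal W}_2$ equals its stationary value times $\alpha_2$, plus a linear combination of $h_2$ and $r_2$.
The right-hand side therefore tends to $\eta_*\int F_\infty^2dx$.
Since $n_2(T)\to\eta_*$, we have $\int F_\infty^2dx\ge1$.
This proves that $\eta(T)$ is at most the right-hand side of Eq.~(\ref{finite}).

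\subsubsection{Pulses that reach the bound}

We apply Eq.~(\ref{ansatz}) to the optimal state.
Since $\bar r_j=0$, the echo series gives $r_j=\rho_j\dot f+O(T^{-5/2})$ with real constants $\rho_j$.
Expanding Eq.~(\ref{fib}) with the help of Eq.~(\ref{split}), we find
\begin{equation}
\frac{\rho_1}{\bbo_1}-\frac{\rho_2}{\bbi_2}=\tau+t_1-t_2,\qquad
\frac{\rho_2}{\bbo_2}-\frac{\rho_1}{\bbi_1}=\tau-t_1+t_2.
\end{equation}
This system is nonsingular because $P<1$, and the sum of the two equations is the constraint (\ref{Q}) with $v=1$.
We can thus choose $t_1-t_2$ so that $(\rho_1,\rho_2)$ is the minimizer of $Q$.
By Eqs.~(\ref{squares}) and (\ref{minQ}),
\begin{equation}
\int_0^T(D_1+D_2)\,dt=\frac{w_1t_*^2}{T^2}\int_0^1F'^2dx+O(T^{-3}).
\label{cost}
\end{equation}

A smaller seed than before is now required.
We set $s_2(0)^2=s_1(T)^2=\epsilon$ and integrate the equality (\ref{nodebal}) over $Y=[0,x]$ for node 2 and over $Y=[x,1]$ for node 1.
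We bound the errors with Eq.~(\ref{taylor}), the estimate $F(x)^2\le2\int_YF|F'|\,dx'$, and Young's inequality.
For both nodes this gives
\begin{equation}
s_j(t)^2\ge\epsilon+\frac{\eta_*}{2}\int_YF^2dx'-\frac{C}{T^2}\int_YF'^2dx'-\frac{C}{T^3}.
\end{equation}
If $Y$ is longer than a fixed $y>0$, the first integral dominates for large $T$.
Otherwise the second integral is at most $Cy$.
Since $y$ is arbitrary, some $\epsilon=o(T^{-2})$ keeps both $s_j^2$ positive, and the controls (\ref{controls}) exist.

For this solution $s_1(0)\to1$, and we rescale it so that $s_1(0)=1$.
The equality for $V$ and Eq.~(\ref{cost}) then give
\begin{equation}
s_2(T)^2\ge\eta_*-\xi,\qquad \xi=\frac{\eta_*t_*^2}{T^2}\int_0^1F'^2dx+o(T^{-2}).
\end{equation}
To remove the seed, we write the action of the same pulses on arbitrary storage amplitudes as $s_2(T)=L_1s_1(0)+L_2s_2(0)$.
Equation~(\ref{bound}) implies $|L_1|^2/\eta_*+|L_2|^2\le1$.
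Setting $|L_1|^2=\eta_*-\zeta$, we have $|L_2|^2\le\zeta/\eta_*$, and therefore
\begin{equation}
\eta_*-\xi\le\left(|L_1|+|L_2|\sqrt\epsilon\right)^2\le\eta_*-\zeta+2\sqrt{\zeta\epsilon}+\epsilon.
\end{equation}
Thus $(\sqrt\zeta-\sqrt\epsilon)^2\le\xi+2\epsilon$, and the efficiency without the seed is $|L_1|^2\ge\eta_*-\xi-o(T^{-2})$.
Letting $F$ approach $\sqrt2\sin\pi x$ in $H^1$ brings $\int F'^2dx$ arbitrarily close to $\pi^2$, which completes the proof of Eq.~(\ref{finite}).

\end{document}
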